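\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{bthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Bn}{\mathbf{B}_{\mathrm{num}}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Eff}{Eff}

\begin{document}

\title{Linear projections and base loci of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by linear projection, of Lopez's theorem that the cycle classes with empty augmented base locus on a smooth projective variety form an open convex cone.
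\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A small perturbation of an ample divisor is still ample. In the language of \cite{elmnp}, this says that having empty augmented base locus is an open condition on divisor classes. For cycles of higher codimension there are no linear systems with which to move a representative, and the corresponding statement is less evident.

Lopez \cite{lo} extended the theory of base loci to such cycles and proved that openness persists on smooth varieties. His theorem has recently been used by Kyaw \cite{ky} in the study of $\sigma$-decompositions. The purpose of this note is to give an elementary proof of it.

We work with an $n$-dimensional projective variety $X$ over any algebraically closed field, and with the space $N_k(X)$ of numerical classes of real $k$-cycles, where $1 \le k \le n-1$. The following notions come from \cite{lo}.

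\begin{defi}
For $\alpha \in N_k(X)$, let $\Bn(\alpha)$ be the intersection of the supports of the effective real $k$-cycles of class $\alpha$, understood to be $X$ if there are none. Put
\[ NSA_k(X) = \{\alpha \in N_k(X) : \Bn(\alpha) = \emptyset\}. \]
An {\it ample product} is a class $[A_1 \cdots A_{n-k}]$, where the $A_i$ are ample $\R$-Cartier $\R$-divisors. We write $P_k(X)$ for the set of sums $\gamma + \beta$, with $\gamma$ an ample product and $\beta \in NSA_k(X)$.
\end{defi}

The classes in $P_k(X)$ are exactly those with empty augmented base locus (see section \ref{loci}). Here is the result to be proved.

\begin{bthm}[{Lopez \cite[Thm.~1]{lo}}]
\label{open}
For every projective variety $X$ of dimension $n$ and every $1 \le k \le n-1$, the set $P_k(X)$ is a convex cone. If $X$ is smooth, this cone is open and full-dimensional in $N_k(X)$.
\end{bthm}

Two proofs are given in \cite{lo}. The first introduces an auxiliary cone, generated by push-forwards of ample products from finite flat covers of $X$, and compares its generators on fibre products. That this cone spans $N_k(X)$ is deduced from Dang's description of numerical equivalence \cite{d} and from the duality $N_k(X) = N_{n-k}(X)^{\vee}$, behind which lies the Chern character isomorphism $K(X)_{\Q} \cong A(X)_{\Q}$. The second uses a basis of Chern classes and Kleiman's smoothing theorem \cite{k}, and it requires $k < \frac{n}{2}+1$ or $k = n-1$. One can also start from the theorem of Fulger and Lehmann \cite{fl} that ample products are interior to the pliant and basepoint free cones. This route goes through Schur classes of globally generated bundles and, again, the Chern character.

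Our proof needs no auxiliary cone and no special generators of $N_k(X)$, because it treats arbitrary subvarieties, however singular. Fix an embedding $X \subseteq \PP^N$ with hyperplane divisor $H$, and set
\[ h = [H^{n-k}], \qquad \deg(\alpha) = H^k \cdot \alpha, \qquad d = \deg(h) = H^n. \]
Theorem \ref{open} will follow in a few lines from an explicit statement.

\begin{bthm}
\label{explicit}
If $X$ is smooth and $\alpha \in N_k(X)$ is effective, then both
\[ \deg(\alpha)\, h - \alpha \qquad \mbox{and} \qquad (d-2)\deg(\alpha)\, h + \alpha \]
belong to $NSA_k(X)$.
\end{bthm}

The first class is handled by projecting a subvariety to $\PP^n$ and pulling its image back to $X$. The second is obtained by applying the same operation to the first. Neither coefficient can be lowered in general (Remark \ref{sharp}).

The projection argument is classical: it is the basic step in Chow's moving lemma \cite{c}, and Lemma \ref{res} below is essentially the case of a single point in Roberts' Main Lemma \cite{r}. This case is much easier than the general one, and we prove it from scratch. Truong \cite{t} used the same construction to bound cycles by multiples of powers of $H$, and the plan of placing $h$ in the interior of a cone is that of \cite{fl}. Our contribution is the observation that this one step, taken twice, gives Theorem \ref{open}.

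\section{Notation}
\label{not}

Varieties are integral, points are closed, and the characteristic is arbitrary. As in \cite{lo}, numerical equivalence is that of \cite[Def.~19.1]{fu}. It is implied by rational equivalence, and $N_k(X)$ is finite-dimensional \cite[Ex.~19.1.4]{fu}. We write $\Eff_k(X)$ for the cone of effective classes. Classes in its closure are {\it pseudoeffective}, and classes in the interior of its closure are {\it big}.

A class lies in $NSA_k(X)$ if and only if, for each $x \in X$, it has an effective representative whose support misses $x$. Hence $NSA_k(X)$ is closed under sums and nonnegative multiples. It contains every ample product, and in particular $h$. Indeed, such a product is a positive combination of products of very ample divisors, and general members of the corresponding linear systems meet properly and miss $x$.

We will use one standard fact. Let $X$ be smooth and let $\pi : X \to \PP^n$ be a finite morphism with $\pi^*\OO(1) = \OO_X(H)$. Then $\pi$ is flat \cite[Thm.~23.1]{m}. For a $k$-dimensional subvariety $W \subset \PP^n$, the scheme $\pi^{-1}(W)$ therefore has pure dimension $k$, and its cycle $\pi^*W$ satisfies
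\begin{equation}
\label{pull}
[\pi^*W] = \deg(W)\, h.
\end{equation}
This is because $W$ is rationally equivalent to $\deg(W)$ times a linear space, and flat pull-back preserves rational equivalence \cite[Ex.~1.9.3 and Thm.~1.7]{fu}.

\section{Residual cycles}
\label{residual}

\begin{lemma}
\label{res}
Let $X$ be smooth, let $V \subset X$ be a subvariety of dimension $k$ and let $x \in X$. Then there are an integer $e \le \deg(V)$ and an effective $k$-cycle $R$ such that
\[ [V] + [R] = e h \qquad \mbox{and} \qquad x \notin \Supp(R). \]
\end{lemma}

\begin{proof}
Choose successively general linear forms $s_1, \ldots, s_n$ on $\PP^N$ vanishing at $x$, and let $F$ be their common zero set in $X$. The hyperplanes through $x$ have no other base point, so each $s_i$ lowers the dimension of what remains of $X \setminus \{x\}$ and of $V \setminus \{x\}$. Thus $F$ is finite and, as $k < n$,
\begin{equation}
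\label{fibre}
F \cap V \subseteq \{x\}.
\end{equation}
Pick a linear form $s_0$ with no zero on $F$. Since $X$ is smooth of dimension $n$ and the $s_i$ are general, $s_1/s_0, \ldots, s_n/s_0$ generate the maximal ideal of $\OO_{X,x}$. The morphism
\[ \pi = (s_0 : \cdots : s_n) : X \to \PP^n \]
is finite, because $\pi^*\OO(1) = \OO_X(H)$ is ample, and $F$ is its fibre over $y = \pi(x)$.

Let $W = \pi(V)$ and $e = \deg(W)$. The projection formula gives $e \le \deg(V)$. As $V$ is a component of $\pi^{-1}(W)$, the cycle $R = \pi^*W - V$ is effective, and $[V] + [R] = eh$ by \eqref{pull}. It remains to see that $R$ misses $x$. If $x \notin V$ this is clear, since then $y \notin W$ by \eqref{fibre}.

Suppose that $x \in V$. Consider the local rings $A = \OO_{\PP^n,y} \subseteq B = \OO_{X,x}$, and let $\m$ be the maximal ideal of $A$, so that $\m B$ is the maximal ideal of $B$. Let $I \subset B$ be the ideal of $V$. Then $J = I \cap A$ is the ideal of $W$. By \eqref{fibre}, $x$ is the only point of $V$ over $y$, so $B/I = (\pi_*\OO_V)_y$ is a finite $A$-module. Modulo $\m$ it is the base field, so it is generated by $1$, by Nakayama's lemma. In other words $B = A + I$, and therefore
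\[ I \subseteq \m B = \m + \m I. \]
If $f \in I$ is written as $a + g$ with $a \in \m$ and $g \in \m I$, then $a = f - g \in J$. Hence $I = JB + \m I$, and Nakayama's lemma over $B$ gives $I = JB$. So $V$ and $\pi^{-1}(W)$ coincide as schemes near $x$, and $x \notin \Supp(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $V$ be a $k$-dimensional subvariety. For each $x \in X$, Lemma \ref{res} gives
\[ \deg(V)\, h - [V] = [R] + (\deg(V) - e)\, h, \]
and the right-hand side has an effective representative missing $x$. So this class is in $NSA_k(X)$. By linearity, $\beta = \deg(\alpha)\, h - \alpha \in NSA_k(X)$ for every effective $\alpha$.

In particular $\beta$ is itself effective, of degree $(d-1)\deg(\alpha)$. Applying to $\beta$ what we have just proved, we find
\[ (d-2)\deg(\alpha)\, h + \alpha = \deg(\beta)\, h - \beta \in NSA_k(X). \qedhere \]
\end{proof}

\begin{remark}
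\label{sharp}
Let $X \subset \PP^3$ be a smooth surface of degree $d \ge 2$ containing a line $L$. Classes in $NSA_1(X)$ are nef, $H - L$ is effective and $L^2 = 2-d$. Since
\[ (tH - L)\cdot(H-L) = (t-1)(d-1) \qquad \mbox{and} \qquad (tH + L) \cdot L = t - (d-2), \]
both coefficients in Theorem \ref{explicit} are optimal for $\alpha = [L]$.
\end{remark}

\section{Proof of Theorem \ref{open}}
\label{pf}

\begin{proof}
Let $\gamma = [A_1 \cdots A_{n-k}]$ be an ample product. For small $\varepsilon > 0$ we can write $A_i = \varepsilon H + A_i'$ with every $A'_i$ ample. Expanding, we see that $\gamma - \varepsilon^{n-k} h$ is a sum of ample products, so it lies in $NSA_k(X)$. Since $th$ is an ample product for every $t > 0$, it follows that
\begin{equation}
\label{ray}
P_k(X) = \{ th + \beta : t > 0, \ \beta \in NSA_k(X) \}.
\end{equation}
Hence $P_k(X)$ is a convex cone.

Now let $X$ be smooth, and choose a basis $v_1, \ldots, v_p$ of $N_k(X)$ among the classes of subvarieties. By Theorem \ref{explicit}, for $m \gg 0$ the $2p$ classes $mh \pm v_i$ lie in $NSA_k(X)$. Their convex hull is a neighbourhood of $mh$, so $h$ is an interior point of the convex cone $NSA_k(X)$. By \eqref{ray}, the same is then true of every class in $P_k(X)$. Conversely, if $\alpha$ is interior to $NSA_k(X)$, then $\alpha - th \in NSA_k(X)$ for small $t > 0$, so $\alpha \in P_k(X)$. Therefore
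\[ P_k(X) = \Int(NSA_k(X)). \]
This set is open and contains $h$, so it is full-dimensional.
\end{proof}

\section{Augmented and restricted base loci}
\label{loci}

For completeness we recover the two results of \cite{lo} that accompany Theorem \ref{open}. The arguments are formal, and are in substance those given there. For $\alpha \in N_k(X)$, the {\it augmented} and {\it restricted base loci} are
\[ \B_+(\alpha) = \bigcap_{\gamma} \Bn(\alpha - \gamma) \qquad \mbox{and} \qquad \B_-(\alpha) = \bigcup_{\gamma} \Bn(\alpha + \gamma), \]
with $\gamma$ ranging over the ample products.

\begin{cor}[{\cite[Thms.~2 and 3]{lo}}]
On any projective variety $X$, the following hold for $\alpha \in N_k(X)$.
\begin{itemize}
\item[(i)] The class $\alpha$ is big exactly when $\B_+(\alpha) \ne X$.
\item[(ii)] The class $\alpha$ lies in $P_k(X)$ exactly when $\B_+(\alpha) = \emptyset$.
\item[(iii)] The condition $\B_-(\alpha) \ne X$ implies that $\alpha$ is pseudoeffective. The converse holds over an uncountable field.
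\item[(iv)] The condition $\B_-(\alpha) = \emptyset$ implies that $\alpha \in \overline{P_k(X)}$. The converse holds for smooth $X$.
\end{itemize}
\end{cor}

\begin{proof}
Adding a class of $NSA_k(X)$ cannot enlarge $\Bn$. By \eqref{ray}, we may therefore let $\gamma$ range only over the classes $\frac{1}{m}h$, with $m$ a positive integer. The closed sets $\Bn(\alpha - \frac{1}{m}h)$ decrease with $m$, so they stabilize, and
\begin{equation}
\label{pm}
\B_+(\alpha) = \Bn(\alpha - \tfrac{1}{m}h) \ \mbox{ for } m \gg 0, \qquad \B_-(\alpha) = \bigcup_{m \ge 1} \Bn(\alpha + \tfrac{1}{m}h).
\end{equation}
Together with \eqref{ray}, this gives (ii).

For any convex cone $C$ with $h \in \Int(C)$, elementary convexity gives
\begin{equation}
\label{conv}
\begin{aligned}
\alpha \in \Int(\overline{C}) &\iff \alpha - \tfrac{1}{m}h \in C \ \mbox{ for } m \gg 0, \\
\alpha \in \overline{C} &\iff \alpha + \tfrac{1}{m}h \in C \ \mbox{ for all } m \ge 1.
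\end{aligned}
\end{equation}
This applies to $C = \Eff_k(X)$, even for singular $X$, by the following argument from \cite{fl}. Take subvarieties $V_1, \ldots, V_p$ whose classes form a basis of $N_k(X)$, so that $\sum [V_i]$ is interior to $\Eff_k(X)$. For $q \gg 0$, general hypersurfaces $D_1, \ldots, D_{n-k}$ of degree $q$ containing $\bigcup V_i$ meet properly on $X$. Hence $q^{n-k}h - \sum [V_i]$ is effective, and $h$ is interior too.

Now $\Bn(\beta) \ne X$ if and only if $\beta$ is effective. So \eqref{pm} and \eqref{conv} give (i) and (iii), the converse in (iii) because a variety over an uncountable algebraically closed field is not a countable union of proper closed subsets.

Finally, $\B_-(\alpha) = \emptyset$ means that $\alpha + \frac{1}{m}h \in NSA_k(X)$ for all $m$. In that case $\alpha$ is the limit of the classes $\alpha + \frac{2}{m}h \in P_k(X)$. If $X$ is smooth, then $h \in \Int(NSA_k(X))$ by section \ref{pf}, and \eqref{conv} with $C = NSA_k(X)$ gives the converse. This proves (iv).
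\end{proof}

\end{document}
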